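# The convergence exponent of the bootstrap for classical frustrated magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semidefinite bootstrap of Paul and Refael bounds the ground state energy density of a translation-invariant classical magnet from below, and it converges as its patch and its level grow. We determine how fast it converges in the level. In $d\ge2$ dimensions, the error at level $r$ on a patch of side $L$ is $O(1/L+r^{-1/(d-1)})$ for every finite-range polynomial Hamiltonian. The proof rounds any feasible point to a genuine state, so it also gives upper bounds on the energy and convergent bounds on correlation functions. The exponent of $r$ is optimal. For every $\eta>0$ we construct a single isotropic two-spin Heisenberg Hamiltonian whose error is at least $c\,r^{-1/(d-1)-\eta}$ at every level, however large the patch.

## I. Introduction

The ground states of a frustrated magnet are easier to guess than to certify. A trial texture bounds the energy from above, but a lower bound must exclude every other texture on the infinite lattice. The Luttinger–Tisza method [1] gives such a bound for quadratic Hamiltonians, and it is often not tight on lattices with a basis.

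Paul and Refael [2] recently adapted Lasserre's hierarchy [3] to this problem. Their semidefinite program (SDP) is specified by a patch $\mathcal P$ and a level $r$. They proved that its value $\varepsilon_{\mathcal P,r}$ tends to the ground state energy density $\varepsilon^*$. The proof uses compactness and gives no rate.

Rates are known for a fixed number of variables. The error is $O(r^{-2})$ on a sphere [4] and on products of spheres [5], and there are related bounds for sparse problems [6]. An optimal rate $r^{-4}$ under regular constraints has recently been announced [7]. The constants in these results depend on the number of variables, so they do not give a rate in the thermodynamic limit.

In this work, we show that on an infinite lattice of dimension $d\ge2$ the optimal exponent is $1/(d-1)$. In two dimensions, a level of order $1/\epsilon$ always suffices for accuracy $\epsilon$, and some Heisenberg magnets need almost that much.

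The upper bound comes from cutting the patch recursively and resolving the spins on large cuts less finely than those on small cuts. The lower bound comes from a magnet that simulates an error-corrected copy of itself on a coarser lattice. We explain both ideas in the main text and give the proofs in Appendices A and B.

## II. Method

We first recall the hierarchy (Sec. II A), then describe the rounding procedure (Sec. II B) and compare it with earlier arguments (Sec. II C).

### A. The hierarchy

Each cell $x\in\mathbb Z^d$ holds $n_s$ unit vectors $\mathbf S_i\in S^2$. A *state* $\mu$ is a translation-invariant probability measure on spin configurations. The energy density $\mathcal E$ is a polynomial in finitely many spins, and $\varepsilon^*=\inf_\mu\langle\mathcal E\rangle_\mu$. The *range* of a polynomial is the sup-norm diameter of the set of cells it involves.

A *feasible point* $y$ at $(\mathcal P,r)$ is a linear functional $\langle\cdot\rangle_y$ on polynomials of degree at most $2r$ in the spins of $\mathcal P$. It takes equal values on monomials that are translates of each other, and it satisfies

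$$
\langle1\rangle_y=1,\qquad \langle q^2\rangle_y\ge0\ \ (\deg q\le r),\qquad \big\langle(|\mathbf S_i|^2-1)\,q\big\rangle_y=0\ \ (\deg q\le 2r-2).\tag{1}
$$

The bootstrap bound of Ref. [2] is $\varepsilon_{\mathcal P,r}=\min_y\langle\mathcal E\rangle_y\le\varepsilon^*$. We always take $(\mathcal P,r)$ large enough for the observables under discussion to be defined. We write $\mathcal P_L$ for a cube of $L^d$ cells.

### B. Rounding a feasible point

A feasible point need not be a probability distribution, but a blurred version of it is one on small sets of spins. Let $K_k(\mathbf S\cdot\mathbf n)$ be the square of a polynomial of degree $k$, normalized and peaked at $\mathbf n=\mathbf S$. For a set $W$ of spins, define

$$
g_W(\mathbf n)=\Big\langle\prod_{i\in W}K_{k_i}(\mathbf S_i\cdot\mathbf n_i)\Big\rangle_y .\tag{2}
$$

This is a probability density whenever $\sum_{i\in W}k_i\le r$. Blurring spin $i$ changes the energy by $O(k_i^{-2})$.

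We split a cube of side $L$ into $2^d$ subcubes by removing a separator, and repeat inside each subcube. We then sample the separators from the top down using Eq. (2). Only one nested sequence of separators enters each sampling step.

The degrees $k_i$ are chosen according to scale. Separators of size $L/2^j$ contain a fraction of about $2^j/L$ of all spins. The largest ones use most of the degree budget, but they contribute little energy and can be blurred heavily. Taking $k_i\approx2^{3j/4}$ makes the total degree and the total error geometric series, both dominated by the largest scale. The result is a level $O(L^{d-1})$ and an error $O(1/L)$.

### C. Relationship to earlier arguments

Squared kernels are the standard tool for convergence rates [4–6], and the recursive splitting is nested dissection [8]. Tiling space with independent copies of a patch at a cost $O(1/L)$ is also standard [9,10]. For discrete spins, the level $O(L^{d-1})$ follows from the known exactness of moment relaxations on graphs of bounded treewidth [11], as used in approximation schemes for planar problems [12].

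For continuous spins, kernels of equal degree give only $r^{-2/(2d+1)}$, or $r^{-2/(2d-1)}$ when combined with dissection. The scale-dependent degrees remove this loss.

## III. Results

### A. Rate of convergence

Let $d\ge2$ and $\mathcal P\supseteq\mathcal P_L$, and put

$$
\delta=\frac1L+r^{-1/(d-1)} .\tag{3}
$$

Theorem 1 in Appendix A shows that every feasible point is within $O(\delta)$ of a state on all observables of a given range. Let $\varepsilon_{\rm ub}$ be the energy density of the state obtained by rounding an optimal point. Then

$$
\varepsilon_{\mathcal P,r}\le\varepsilon^*\le\varepsilon_{\rm ub}\le\varepsilon_{\mathcal P,r}+C\delta ,\tag{4}
$$

with $C$ independent of $\mathcal P$, $L$ and $r$. The SDP therefore supplies both ends of a bracket of guaranteed width. The rank-three rounding of Ref. [2] carries no such guarantee.

### B. Bounds on observables

Ref. [2] bounds an observable $\mathcal O$ by optimizing $\langle\mathcal O\rangle_y$ subject to $\langle\mathcal E\rangle_y\le\varepsilon_{\rm ub}$. Let $f(t)$ be the ground state energy density of $\mathcal E+t\mathcal O$, and take $\varepsilon_{\rm ub}$ from Eq. (4). Rounding any such $y$ gives $f(\pm t)\le f(0)\pm t\langle\mathcal O\rangle_y+C\delta$ for $0<t\le1$. Hence

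$$
\frac{f(t)-f(0)-C\delta}{t}\le\langle\mathcal O\rangle_y\le\frac{f(0)-f(-t)+C\delta}{t}.\tag{5}
$$

Set $t=\sqrt\delta$. As $\delta\to0$, the two ends tend to the one-sided derivatives of the concave function $f$. These are the least and greatest values of $\langle\mathcal O\rangle_\mu$ among ground states. Since ground states are feasible, the bootstrap bounds converge to exactly this interval.

If $f$ has a second-order expansion at $0$, the width is $O(\sqrt\delta)$. By concavity, this holds for almost every value of the coupling to $\mathcal O$.

### C. A Heisenberg model that saturates the rate

For every $d\ge2$ and $\eta>0$, Theorem 2 in Appendix B gives a finite-range energy density

$$
\mathcal E=\sum_{x,\alpha,\beta}J_{\alpha\beta}(x)\,\mathbf S_{0,\alpha}\cdot\mathbf S_{x,\beta}\tag{6}
$$

and a constant $c>0$ such that

$$
\varepsilon^*-\varepsilon_{\mathcal P,r}\ge c\,r^{-1/(d-1)-\eta}\qquad\text{for all }\mathcal P\text{ and }r.\tag{7}
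$$

The couplings do not depend on $r$. Equation (6) is the simplest class treated in Ref. [2], and no level of the hierarchy is exact for this member of it.

The model pays a penalty for violating local rules and earns a reward for each *claim* that some parity equations are contradictory. Each block of side $M$ simulates one site of the same model, with its bits stored in a quantum code of length about $M^{d-1}$. The code is used only as a pair of binary matrices.

Going from the simulated model to the simulating one multiplies three quantities by roughly $M^{d-1}$: the number of claims, the number of violations that a true configuration must have, and the degree needed to detect the contradiction. In a true state the penalties therefore outweigh the rewards. After $j$ such steps, however, a feasible point at level about $M^{j(d-1)}$ collects rewards of density about $M^{-j}$ and pays nothing.

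Self-simulation goes back to Gács [13] and to Durand, Romashchenko and Shen [14]. Feasible points built from parity equations are due to Grigoriev [15] and Schoenebeck [16]. Chain complexes and quantum codes were used for degree lower bounds on finite, nongeometric instances in Refs. [17,18]. Embedding hard instances in grids is familiar from complexity theory [19]. Our contribution is an encoding step that amplifies degree and violations together and can be iterated inside one translation-invariant Hamiltonian.

## IV. Discussion

We have replaced the asymptotic convergence theorem of Ref. [2] by an explicit rate, and shown that its exponent in the level cannot be improved. The lower bound uses no complexity assumption. It complements hardness results for the energy density of a fixed Hamiltonian [20], which do not determine this exponent.

The result concerns the worst case. The model in Eq. (7) has a very large unit cell, which grows as $\eta\to0$, so there is no conflict with the accuracy found at $r\le2$ for the models of Ref. [2].

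Several questions remain. We do not know whether a single Hamiltonian attains $\eta=0$. Codes with constant relative distance and soundness [21] would reduce the loss in our construction but would not remove it. We have not examined the optimality of the term $1/L$. In $d=1$ our argument gives an error $O(r^{-2})$ on a fixed patch, which we do not claim is optimal.

## Appendix A: Rate of convergence of the hierarchy

We need two elementary lemmas. The first concerns feasible points, and the second constructs the kernel in Eq. (2). Integrals over $S^2$ use the uniform probability measure.

**Lemma 1 (Feasible points).** *For $\deg q\le2r$, the number $\langle q\rangle_y$ depends only on the values of $q$ on unit spins. Every monomial $m$ of degree at most $2r$ satisfies $|\langle m\rangle_y|\le1$.*

*Proof.* Replace $(S_i^z)^2$ by $1-(S_i^x)^2-(S_i^y)^2$ repeatedly. This does not raise the degree or change $\langle q\rangle_y$. The result is at most linear in each $S^z_i$, and such a polynomial vanishes on the spheres only if it is zero. This proves the first statement.

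For $\deg m<r$, Eq. (1) gives $\langle m^2(S^a_i)^2\rangle_y\le\langle m^2|\mathbf S_i|^2\rangle_y=\langle m^2\rangle_y$. By induction, $\langle m^2\rangle_y\le1$ for $\deg m\le r$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 2 (Kernel).** *For every $k\ge0$ there is a square $K_k$ of a polynomial of degree $k$ with $\int K_k(\mathbf S\cdot\mathbf n)\,d\mathbf n=1$ for unit $\mathbf S$. Convolution with $K_k$ multiplies spherical harmonics of degree $l$ by a number $\lambda_{k,l}\in[-1,1]$, and*

$$
1-\lambda_{k,l}\le\frac{5\,l(l+1)}{2(k+1)^2}.\tag{A1}
$$

*Proof.* Let $\xi$ be the largest zero of the Legendre polynomial $P_{k+1}$. Take $K_k(t)\propto[P_{k+1}(t)/(t-\xi)]^2$, normalized by $\frac12\int_{-1}^1K_k\,dt=1$. Orthogonality gives $\int_{-1}^1(t-\xi)K_k\,dt=0$.

By the Funk–Hecke formula, $\lambda_{k,l}=\frac12\int_{-1}^1K_kP_l\,dt$. On $[-1,1]$ we have $|P_l|\le1$ and $|P_l'|\le l(l+1)/2$. So $|\lambda_{k,l}|\le1$ and $1-\lambda_{k,l}\le\frac12l(l+1)(1-\xi)$. Bruns' inequality $\arccos\xi<\pi/(k+\frac32)$ [22] gives $1-\xi\le5/(k+1)^2$. ∎

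**Theorem 1 (Rate of convergence).** *Fix $d\ge2$, $n_s$, and an integer $\Delta\ge1$. For every feasible point $y$ at $(\mathcal P,r)$ with $\mathcal P\supseteq\mathcal P_L$, there is a state $\mu$ such that*

$$
|\langle\mathcal O\rangle_\mu-\langle\mathcal O\rangle_y|\le C_{\mathcal O}\left(L^{-1}+r^{-1/(d-1)}\right)\tag{A2}
$$

*for every polynomial $\mathcal O$ of range at most $\Delta$ on which $y$ is defined. The constant does not depend on $y$, $\mathcal P$, $L$ or $r$.*

*Proof.* We dissect a cube, sample its spins, and then tile the lattice with it.

**Step 1: Dissecting a cube.** Put $a=d\,n_s\Delta^d$. Let $J$ be the largest integer with $\Delta2^J\le L$ and $7a\,2^{J(d-1)}\le r$. Then $2^{-J}\le C\delta$. If $J<1$, then $\delta$ is bounded below and Eq. (A2) follows from Lemma 1. So assume $J\ge1$.

A cube of *generation* $j$ has side $\Delta(2^j-1)$. Its *separator* is the union of its $d$ central slabs of thickness $\Delta$, which contains at most $a\,2^{j(d-1)}$ spins. Removing the separator leaves $2^d$ cubes of generation $j-1$, and generation $0$ is empty. Starting from a cube $B\subset\mathcal P_L$ of generation $J$, we partition $B$ into separators.

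A *chain* is the union of the separators of one cube and all its ancestors. Different children of a cube are more than $\Delta$ apart. By induction, every subset of $B$ of diameter at most $\Delta$ lies in a chain.

Give each spin $i$ in a separator of generation $j$ the degree $k_i=\lfloor2^{3(J-j)/4}\rfloor$. For every chain $W$,

$$
\sum_{i\in W}k_i\le a\,2^{J(d-1)}\sum_{h\ge0}2^{-h(d-7/4)}\le7a\,2^{J(d-1)}\le r.\tag{A3}
$$

There are $2^{(J-j)d}$ cubes of generation $j$, so

$$
\sum_{i\in B}(k_i+1)^{-2}\le a\,2^{J(d-1)}\sum_{h\ge0}2^{-h/2}\le4a\,2^{J(d-1)}.\tag{A4}
$$

**Step 2: Sampling the cube.** By Eq. (A3), the product in Eq. (2) over a chain is the square of a polynomial of degree at most $r$. Thus $g_W\ge0$. By Lemmas 1 and 2, integrating out $\mathbf n_i$ deletes its factor. The $g_W$ are therefore consistent probability densities.

Sample the top separator from its density. Sample each later separator from $g_W/g_{W'}$, where $W$ is its chain and $W'$ is the chain of its parent. The denominator is almost surely positive. By induction, the resulting distribution on $B$ has marginal $g_W$ on every chain.

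Let $\mathcal O_x$ be a translate of $\mathcal O$ supported in $B$. It lies in a chain, so its mean in this distribution is $\langle\mathsf K\mathcal O_x\rangle_y$, where $\mathsf K$ convolves each spin $i$ with $K_{k_i}$. Expand $\mathcal O$ in products of spherical harmonics. Lemma 1, Eq. (A1), and the inequality $|1-\prod_i\lambda_i|\le\sum_i(1-\lambda_i)$ for $\lambda_i\in[-1,1]$ give

$$
|\langle\mathsf K\mathcal O_x\rangle_y-\langle\mathcal O\rangle_y|\le C_{\mathcal O}\sum_{i\in\operatorname{supp}\mathcal O_x}(k_i+1)^{-2}.\tag{A5}
$$

**Step 3: Tiling the lattice.** Tile $\mathbb Z^d$ with independent copies of the sampled cube, and apply a uniformly random shift. This defines a state $\mu$.

A fraction $O(2^{-J})$ of the translates of $\mathcal O$ meet more than one cube, and each contributes a bounded error. For the others we sum Eq. (A5). Each spin occurs in boundedly many translates, and $B$ has at least $2^{(J-1)d}$ cells. By Eq. (A4), the average error is $O(2^{-J})$. This proves Eq. (A2). ∎

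In $d=1$, use Eq. (2) on $\Delta+1$ consecutive cells with all $k_i=\lfloor r/(n_s(\Delta+1))\rfloor$. The marginals on the first and last $\Delta$ cells agree, so this density extends to a stationary Markov chain. Equation (A5) then gives the error $O(r^{-2})$ quoted in Sec. IV.

## Appendix B: Optimality of the exponent

We first construct a discrete model that simulates an encoded copy of itself. We prove two lemmas about this simulation, and then express the model in Heisenberg spins. For binary vectors, $|\cdot|$ is the Hamming weight. Constants $C$ do not depend on the code length $n$, which is taken large.

**Codes.** We use the quantum locally testable codes of Dinur, Lin and Vidick [23], whose construction relies on Ref. [24]. For arbitrarily large $n$, there are binary matrices $H_X,H_Z$ with $n$ columns, $O(n)$ rows, bounded row and column weights, and $H_XH_Z^T=0$. They have the following properties, with $\Lambda=(\log n)^{O(1)}$.

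1. $\ker H_Z\ne\operatorname{im}H_X^T$.
2. Every vector of weight less than $n/\Lambda$ in $\ker H_Z$ lies in $\operatorname{im}H_X^T$, and likewise with $X$ and $Z$ exchanged.
3. For $H=H_X$ and $H=H_Z$, every vector $f$ is within distance $\Lambda|Hf|$ of $\ker H$.

We delete any zero rows. By property 1 we can fix $\ell_X\in\ker H_Z$ and $\ell_Z\in\ker H_X$ with $\ell_X\cdot\ell_Z=1$. By property 2, if $|z|<n/\Lambda$, then

$$
z\in\ker H_X\ \Rightarrow\ \ell_X\cdot z=0,\qquad z\in\ker H_Z\ \Rightarrow\ \ell_Z\cdot z=0.\tag{B1}
$$

We also fix a bounded-degree expander on $n$ vertices [25]. In it, every set of $k\le n/2$ vertices has at least $k/C$ boundary edges.

**Systems.** A *system* has finitely many variables and constraints, called *gates*, in each cell of $\mathbb Z^d$, repeated by translation. A gate of cell $x$ reads only variables of the cells $x,x+e_1,\dots,x+e_d$. Every variable is read by some gate.

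*Data* variables take values in $\mathbb F_2$. *Control* variables take values in

$$
\Sigma=\{0,\dots,Q\}\sqcup\mathbb Z_M^d\sqcup\{\bot\}.
$$

The integers $Q,M$ and a table $\pi:\Sigma^2\to\{0,1\}$ are fixed below. The *control gates* read only control variables and have these types:

- $u=1$;
- $u=v$;
- $c=1\Rightarrow u=v$;
- $v=u+1$, with $u,v\in\{1,\dots,Q\}$;
- $c=\pi(q,u)$;
- for each direction $i$, a *shift*: either $u\in\mathbb Z_M^d$ and $v=u+e_i$, or $u=v=\bot$.

The *data gates* have a control variable $c$ and the form

$$
c=1\ \Rightarrow\ v_1+\dots+v_k=b,\qquad k\in\{1,2,3\},\quad b\in\mathbb F_2 .
$$

There are $d+11$ types in all. Each is satisfiable and reads at most four variables.

**Lemma 3 (Routing).** *There is $\kappa=\kappa(d)$ with the following property. Given a system with at most $M^{d-1}$ gates per cell, one can place the gates of cell $x$ at distinct sites of the block $B_x=Mx+\{0,\dots,M-1\}^d$, and assign each variable a connected set of sites, its net, so that:*

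*(a) the assignment is periodic with period $M$;*

*(b) the net of a variable of cell $x$ has at least $M$ sites, contains the sites of all gates reading it, and lies in $B_x\cup\bigcup_iB_{x-e_i}$;*

*(c) each site lies in at most $\kappa$ nets.*

*Proof.* Call $p\in B_0$ a *port* if $\sum_ip_i\equiv0\pmod M$. Each axis-parallel line of $B_0$ contains exactly one port. Put the gates at distinct ports. Call the lines of $B_0$ in direction $e_d$ *columns*.

For a variable of cell $0$, list the ports $p^1,\dots,p^k$ that are congruent modulo $M$ to the sites of the gates reading it. Its net contains the column through each $p^j$. If the corresponding gate belongs to cell $-e_i$, the net also contains the segment from $p^j$ to $p^j-Me_i$. Each port occurs at most four times among all the lists. So these pieces and their translates cover each site $O(d)$ times.

It remains to join the columns of $p^j$ and $p^{j+1}$. By König's edge-coloring theorem, the pairs to be joined are contained in four permutations of the set $\{0,\dots,M-1\}^{d-1}$ of columns. Repeated use of the same theorem writes each permutation as a product of $2d-3$ permutations, each changing one fixed coordinate [26].

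If such a factor changes coordinate $i$ and sends $u$ to $u'$, we join these columns by the line in direction $e_i$ at height $u_i$, and add column $u'$ to the net. Each factor uses every line at most once. Thus these pieces also cover each site $O(d)$ times. ∎

**The system $F$.** We call the cells of $F$ sites. Each site $p$ carries the following.

1. An *address* $a$, tied to the address at $p+e_i$ by the $i$th shift gate.
2. $\kappa$ control variables and $\kappa$ data variables, called *tracks*.
3. One *spare gate* of each type, acting on variables of its own, called *pins*.
4. Control variables $\rho,\sigma$ and a data variable $z$, with the gates $\sigma=1\Rightarrow z=0$ and $\sigma=1\Rightarrow z=1$.
5. *Switches* $c_j=1\Rightarrow u=v$, for $j=1,\dots,Q$. There is one for $(u,v)=(\rho,\sigma)$. There is also one for each pair of the same sort (control or data) in which $u$ is a track at $p$, and $v$ is a pin at $p$, the variable $\rho$ at $p$, or a track at some $p+e_i$.
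6. Control variables $q_1,\dots,q_Q$, with the gates $q_1=1$, $q_{j+1}=q_j+1$ and $c_j=\pi(q_j,a)$.

This fixes $Q$. The wiring of $F$ depends only on $d$, and not on $M$ or $\pi$. A site is *bad* if one of its gates is violated, and *good* otherwise. A *claim* is a site with $\rho=1$. A site with $\sigma=1$ is always bad.

**The encoded system $G$.** We obtain $G$ from $F$ by the following replacements, each made within the cell of the object replaced.

- A control variable becomes $n$ copies, with equality gates along the edges of the expander.
- A control gate becomes $n$ gates, the $k$th acting on the $k$th copies.
- A data variable $v$ becomes a vector $f_v\in\mathbb F_2^n$, subject to $H_Zf_v=0$.
- A data gate $g$, of the form $c=1\Rightarrow\sum_{v\in g}v=b_g$, acquires a vector $u_g$ of new data variables. It becomes the $n$ equations below, the $k$th being conditional on the $k$th copy of $c$:

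$$
\sum_{v\in g}f_v+H_X^Tu_g=b_g\,\ell_X .\tag{B2}
$$

All these equations have bounded length. We split them into data gates by introducing partial sums, which are defined unconditionally. Each unconditional gate gets a private control variable, fixed by a gate $u=1$.

Then $G$ has at most $C_0n$ gates per cell, and each variable is read by at most $C_0$ gates, with $C_0$ independent of $n$. The wiring of $G$ does not depend on $M$ or $\pi$ either. We now set

$$
M=\big\lceil(C_0n)^{1/(d-1)}\big\rceil\tag{B3}
$$

and draw $G$ on $\mathbb Z^d$ using Lemma 3.

**The table.** At each site, give every net passing through it its own track of the right sort, periodically. Let $m<n$ be an integer to be chosen later. In each block, *mark* the sites of $m$ of the equality gates between copies of that cell's variable $\rho$.

We choose $\pi$ so that exactly the following switches are on at address $p\in\mathbb Z_M^d$:

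- those joining the tracks of one net at adjacent sites;
- if a gate of $G$ sits at $p$, those joining the pins of the spare gate of its type to the tracks of the variables it reads;
- if $p$ is marked, one joining $\rho$ to the track of a copy of $\rho$ read there, and otherwise the one joining $\rho$ to $\sigma$.

At address $\bot$, only the switch joining $\rho$ to $\sigma$ is on. This completes the definition of $F$ and $G$. There is no circularity, because their wiring was fixed before $M$ and $\pi$.

We also fix a *blank* state of a site. It has $a=\bot$ and $\rho=\sigma=0$. All tracks and data variables vanish, the $q_j$ and $c_j$ take their forced values, the spare control gates hold, and the spare data gates have control $0$. A blank site with blank neighbors is good.

**Width.** An assignment $\gamma$ of the control variables of $F$ is *valid* if it satisfies all control gates. The data gates with $c=1$ then form a set of linear equations, which we call *active*.

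A *derivation* is a finite sequence of lines. Each line is an active equation, the equation $0=0$, or the sum of two earlier lines. Its *width* is the largest number of variables in a line. Let $w(\gamma)$ be the least width of a derivation of $0=1$, or $\infty$ if there is none.

**Lemma 4 (Inflation).** *Each valid $\gamma$ determines a valid $\Psi\gamma$ such that $B_x$ contains $m$ claims if $x$ is a claim of $\gamma$, and none otherwise. Translating $\gamma$ by $e_i$ translates $\Psi\gamma$ by $Me_i$. Moreover,*

$$
w(\Psi\gamma)\ge s\,w(\gamma),\qquad s=\frac{n}{C\Lambda^2}.\tag{B4}
$$

*Proof.* In $G$, give each copy the value of its variable in $\gamma$, and set the private controls to $1$. To define $\Psi\gamma$, give site $p$ the address $p\bmod M$, set $\sigma=0$, and give $q_j,c_j$ their forced values. Load each control track with the value of its net. Give $\rho$ and the control pins the values switched to them. Unused tracks and pins keep their blank values. This assignment is valid and has the stated claims.

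Take a derivation of $0=1$ for $\Psi\gamma$. Replace each data track and pin by the variable of $G$ that it carries, and replace all other data variables by $0$. Then replace each partial sum by its definition. Every active equation becomes $0=0$, a row of $H_Zf_v=0$, or a row of Eq. (B2) for a gate $g$ active in $\gamma$. The width grows by at most a constant factor. Call the new width $W$.

Each line is now a combination of these rows, with multipliers $\zeta_v$ and $y_g\in\mathbb F_2^n$. The multipliers add when lines are added. The line reads

$$
\sum_v\alpha_v\cdot f_v+\sum_g(H_Xy_g)\cdot u_g=\sum_gb_g\,\ell_X\cdot y_g,\qquad \alpha_v=H_Z^T\zeta_v+\sum_{g\ni v}y_g .\tag{B5}
$$

Let $\hat y_g$ be a fixed nearest vector to $y_g$ in $\ker H_X$. By property 3,

$$
\sum_g|y_g+\hat y_g|\le\Lambda\sum_g|H_Xy_g|\le\Lambda W.\tag{B6}
$$

Define the *shadow* of the line to be the sum of those active equations $g$ of $\gamma$ for which $\ell_X\cdot\hat y_g=1$. Put $h=3\Lambda^2W/n$. We show that the shadows form the skeleton of a derivation of width at most $5h$.

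First, the coefficient of $v$ in a shadow is $\ell_X\cdot z_v$, where

$$
z_v=H_Z^T\zeta_v+\sum_{g\ni v}\hat y_g=\alpha_v+\sum_{g\ni v}(y_g+\hat y_g)\ \in\ \ker H_X .
$$

Each $g$ contains at most three variables, so $\sum_v|z_v|\le\sum_v|\alpha_v|+3\Lambda\sum_g|H_Xy_g|\le3\Lambda W$. By Eq. (B1), the shadow has at most $h$ variables.

Next, suppose that a line is the sum of two others, so that $y_g''=y_g+y_g'$. The vectors $\hat y_g+\hat y_g'+\hat y_g''$ lie in $\ker H_X$. By Eq. (B6), their total weight is at most $3\Lambda W$. By Eq. (B1), at most $h$ of them have nonzero product with $\ell_X$. So the third shadow is obtained by adding the first two, and then adding at most $h$ active equations. This takes width at most $2h+3h$.

Finally, an initial line has $|y_g|\le1$, so $|\hat y_g|\le2<n/\Lambda$ and its shadow is $0=0$. The last line has $\hat y_g=y_g$ and $z_v=0$, so its shadow is $0=1$. Hence $w(\gamma)\le5h=15\Lambda^2W/n$, which proves Eq. (B4). ∎

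The next lemma goes in the opposite direction and applies to arbitrary configurations $\omega$ of $F$. Let $N_x$ be the number of bad sites of $\omega$ in the cube $U_x=Mx+[-3M,3M)^d$.

**Lemma 5 (Decoding).** *There is a local map $\Phi$ on configurations of $F$ that turns translation by $Me_i$ into translation by $e_i$, and a number $t=n/(C\Lambda^2)$ independent of $m$, such that:*

*(a) if $N_x<t$, then $x$ is good in $\Phi\omega$;*

*(b) if $N_x=0$, then the number of claims of $\omega$ in $B_x$ is at most $m$ times the number of claims of $\Phi\omega$ in $x-\{0,1\}^d$.*

*Proof.* The *phase* of a site $p$ is $p-a\bmod M$, taken in $\{0,\dots,M-1\}^d$, if its address $a$ lies in $\mathbb Z_M^d$. Otherwise the phase is $\bot$. Let $\phi_x$ be the most frequent phase in $B_x$. All ties below are broken by a fixed rule.

If $\phi_x=\bot$, let $\Phi\omega$ be blank at $x$. Otherwise, shift the drawing of $G$ by $\phi_x$, and read each variable of cell $x$ from its track at a fixed site of its net. Decode a control variable as the most frequent value among its copies. Decode a data variable as $\ell_Z\cdot\hat f_v$, where $\hat f_v$ is a nearest vector to $f_v$ in $\ker H_Z$. This defines $\Phi$.

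Let $N=N_x<t$, and let $\phi$ be the most frequent phase in $U_x$. If the phases at $p$ and $p+e_i$ differ, then $p$ is bad. So $U_x$ has at most $dN$ edges joining different phases.

Join each ordered pair of sites of $U_x$ by the path that changes the coordinates in order. Every edge lies on at most $(6M)^{d+1}/2$ of these paths. Counting pairs with different phases shows that at most $3dMN$ sites have a phase other than $\phi$. By Eq. (B3), this is less than $M^d/2$ for a suitable constant in $t$. Therefore $\phi_{x'}=\phi$ for every block $B_{x'}\subset U_x$.

If $\phi=\bot$, then $x$ and its neighbors are blank, and (a) holds. If also $N=0$, then $\rho=\sigma\ne1$ throughout $B_x$, and (b) holds. From now on let $\phi\neq\bot$, and use the drawing shifted by $\phi$. All nets used below lie in $U_x$.

Call a net *damaged* if it contains a bad site or a site of the wrong phase. A net without bad sites has constant phase. If it is damaged, it therefore contains at least $M$ sites of the wrong phase. So at most $\kappa N+3d\kappa N$ nets in $U_x$ are damaged.

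Along an undamaged net the switches are set as programmed, so its tracks carry a single value. If all nets of a gate of $G$ are undamaged, the spare gate at its site enforces it. Consequently, among the gates of $G$ that read only the cells $x,x+e_1,\dots,x+e_d$, the values we read violate at most $CN$.

Consider the variables of $F$ in these cells. By expansion, all but $CN$ copies of each control variable equal its decoded value. By property 3, $|f_v+\hat f_v|\le C\Lambda N$ for each data variable.

For a control gate of $F$ at $x$, some copy of the gate holds and reads only decoded values, since $CN<n$. So the decoded values satisfy the gate. For a data gate $g$ whose decoded control is $1$, Eq. (B2) fails in at most $CN$ rows. Hence

$$
\sum_{v\in g}\hat f_v+H_X^Tu_g+b_g\ell_X\ \in\ \ker H_Z
$$

has weight at most $C\Lambda N$. This is less than $n/\Lambda$ for a suitable constant in $t$. Taking the product with $\ell_Z$ and using Eq. (B1) gives $\sum_{v\in g}\ell_Z\cdot\hat f_v=b_g$. This proves (a).

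If $N=0$, no net is damaged and $\sigma\ne1$ in $U_x$. Claims in $B_x$ then occur only at marked sites, and these belong to cells $x'\in x-\{0,1\}^d$. All copies of $\rho$ in such a cell agree with its decoded value. This proves (b). ∎

We can now prove the lower bound.

**Theorem 2 (Optimality).** *For every $d\ge2$ and $\eta>0$, there are a finite-range energy density of the form (6) and a constant $c>0$ such that $\varepsilon^*-\varepsilon_{\mathcal P,r}\ge c\,r^{-1/(d-1)-\eta}$ for every patch $\mathcal P$ and every $r\ge1$.*

*Proof.* Set $m=\lfloor t/(2\cdot12^d)\rfloor$. Both $m$ and $s$ are of order $n/\Lambda^2$, while $M^d$ is of order $n^{d/(d-1)}$. Hence

$$
\beta:=\frac{\log(M^d/m)}{\log s}\ \longrightarrow\ \frac1{d-1}\qquad(n\to\infty).\tag{B7}
$$

Fix $n$ so large that $m\ge1$, $s>1$ and $\beta\le1/(d-1)+\eta$. Constants $K$ below may depend on $n$.

We first bound the density of claims by the density of bad sites. We then build a Hamiltonian with $\varepsilon^*\ge0$, and finally exhibit feasible points of negative energy.

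**Step 1: Claims require bad sites.** Let $\nu$ be a translation-invariant measure on configurations of $F$. Write $D(\nu)$ and $R(\nu)$ for its densities of bad sites and of claims. The image $\Phi\nu$ is also translation invariant. The mean of $N_x$ is $(6M)^dD(\nu)$, so Lemma 5 and Markov's inequality give

$$
D(\Phi\nu)\le\frac{(6M)^d}{t}\,D(\nu),\qquad R(\nu)\le(6M)^dD(\nu)+\frac{2^dm}{M^d}\,R(\Phi\nu).
$$

The product of the two ratios is $12^dm/t\le1/2$. Iterating $j$ times gives $R(\nu)\le2(6M)^dD(\nu)+(2^dm/M^d)^j$. The last term tends to zero, so

$$
R(\nu)\le2(6M)^dD(\nu).\tag{B8}
$$

**Step 2: The Hamiltonian.** Let $\mathcal A$ be the finite set of tuples $\tau=(\tau_0,\dots,\tau_d)$ of states of the sites $0,e_1,\dots,e_d$ of $F$ for which site $0$ is good. In each cell $x$, introduce bits $b_{x,\tau}$ for $\tau\in\mathcal A$ and one more bit $b_{x,*}$. Consider the integer equations

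$$
\sum_\tau b_{x,\tau}=1,\qquad
\sum_{\tau_i=\theta}b_{x,\tau}=\sum_{\tau_0=\theta}b_{x+e_i,\tau},\qquad
b_{x,*}=\sum_{\rho(\tau_0)=1}b_{x,\tau},\tag{B9}
$$

for all directions $i$ and site states $\theta$.

The unit cell of the magnet contains three spins $\mathbf X_x,\mathbf Y_x,\mathbf Z_x$, one spin for each bit, and auxiliary spins $\mathbf T$. Let $V_x$ be the sum of the following terms.

1. $|\sqrt2\,\mathbf T-\mathbf U-\mathbf U'|^2$, with a separate $\mathbf T$ for each pair $(\mathbf U,\mathbf U')$. The pairs are $(\mathbf X_x,\mathbf Y_x)$, and all those in which $\mathbf U\in\{\mathbf X_x,\mathbf Y_x\}$ and $\mathbf U'$ is $\mathbf Z_x$ or a bit spin of cell $x$.
2. $|\mathbf Z_x-\mathbf Z_{x+e_i}|^2$, for each $i$.
3. For each equation in (B9), the squared norm of the difference of its two sides. Here a bit with spin $\mathbf S$ in cell $x'$ is replaced by $(\mathbf S+\mathbf Z_{x'})/2$, and the constant $1$ by $\mathbf Z_x$.

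Define

$$
\mathcal E=\lambda V_0-\tfrac14|\mathbf S_{0,*}+\mathbf Z_0|^2 .\tag{B10}
$$

This is a linear combination of scalar products of spins. After translating individual terms, it has the form (6).

Given a spin configuration, set a bit to $1$ if its spin has $\mathbf S\cdot\mathbf Z_x>0$, and to $0$ otherwise. The terms of type 1 give $\big||\mathbf U+\mathbf U'|-\sqrt2\big|\le\sqrt{V_x}$, and hence $|\mathbf U\cdot\mathbf U'|\le2\sqrt{V_x}$. If $V_x\le1/16$, then $|\mathbf X_x\cdot\mathbf Y_x|\le1/2$. In that case $\mathbf Z_x$ and every bit spin lie within $K\sqrt{V_x}$ of one of the two unit normals to the plane of $\mathbf X_x$ and $\mathbf Y_x$. Therefore

$$
\big|\tfrac12(\mathbf S+\mathbf Z_x)-b\,\mathbf Z_x\big|\le K\sqrt{V_x}\tag{B11}
$$

for each bit $b$ with spin $\mathbf S$. For $V_x>1/16$ this holds trivially.

A violated equation in (B9) has a residual of modulus at least $1$. By Eq. (B11) and the terms of types 2 and 3, it forces $V_x+\sum_iV_{x+e_i}\ge1/K$. In any state $\mu$, the equations at a given cell thus fail with probability at most $K\langle V_0\rangle_\mu$.

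Now assign site $x$ of $F$ the state $\tau_0$ if $\tau$ is the only element of $\mathcal A$ with $b_{x,\tau}=1$. Otherwise make it blank. If Eq. (B9) holds at $x$ and at every $x+e_i$, then $x$ is good, and it is a claim exactly when $b_{x,*}=1$. The resulting measure $\nu$ therefore satisfies

$$
D(\nu)\le K\langle V_0\rangle_\mu,\qquad \langle b_{0,*}\rangle_\mu\le R(\nu)+K\langle V_0\rangle_\mu .
$$

Equation (B11) also gives $\frac14|\mathbf S_{0,*}+\mathbf Z_0|^2\le2b_{0,*}+KV_0$. With Eq. (B8), the mean of this reward is at most $K\langle V_0\rangle_\mu$, with $K$ independent of $\mu$. Fixing $\lambda$ to be this constant gives

$$
\varepsilon^*\ge0.\tag{B12}
$$

**Step 3: Feasible points of negative energy.** Let $\gamma_0$ be the blank control assignment, modified to have $\rho=\sigma=1$ at every site. It is valid, and $w(\gamma_0)\ge1$. By Lemma 4, $\gamma_j=\Psi^j\gamma_0$ is valid and has period $M^j$. Its density of claims is $(m/M^d)^j$, and $w(\gamma_j)\ge s^j$.

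Let $A\ge3$ be the number of data variables of $F$ in the sites $\{0,1,2\}^d$. Put $W=2Ar$, and take the least $j$ with $s^j>W$.

We use the construction of Refs. [15,16]. Let $\mathcal W$ be the set of linear forms $\xi$ in the data variables for which some equation $\xi=b(\xi)$ is derivable for $\gamma_j$ in width at most $W$. The value $b(\xi)$ is unique, because $W<w(\gamma_j)$. Define a linear functional on functions of finitely many data variables by

$$
\mathbb E\,(-1)^\xi=\begin{cases}(-1)^{b(\xi)},&\xi\in\mathcal W,\\ 0,&\text{otherwise.}\end{cases}
$$

It has two properties.

(i) On forms with at most $W/2$ variables, the condition $\xi+\xi'\in\mathcal W$ is an equivalence relation. Within a class containing $\xi_0$, we have $b(\xi+\xi')=b(\xi+\xi_0)+b(\xi'+\xi_0)$. The matrix $\mathbb E(-1)^{\xi+\xi'}$ is thus a direct sum of positive semidefinite blocks of rank one.

(ii) The forms of $\mathcal W$ supported in a given set of at most $W$ variables make up a subspace on which $b$ is linear. On that set, $\mathbb E$ is therefore a genuine probability distribution, and it satisfies every active equation supported there.

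We now express the spins as functions of the data variables, with the controls fixed to $\gamma_j$. Let $b_{x,\tau}=1$ exactly when the sites $x,x+e_1,\dots,x+e_d$ are in the states $\tau$. Let $b_{x,*}=1$ exactly when $x$ is a claim. Put

$$
(\mathbf X_x,\mathbf Y_x,\mathbf Z_x)=(\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf z}),\qquad \mathbf S=(2b-1)\,\hat{\mathbf z},\qquad \mathbf T=(\mathbf U+\mathbf U')/\sqrt2 .
$$

These are unit vectors for all values of the data, so the constraints on spin length hold identically. Each spin depends on at most $A$ data variables. A polynomial of degree $r$ in the spins thus involves only forms with at most $Ar=W/2$ variables, and (i) gives the positivity required in Eq. (1).

The penalty $V_x$ vanishes whenever $x$ and all $x+e_i$ are good. Both $V_x$ and this condition depend only on the $A$ data variables in $x+\{0,1,2\}^d$. By (ii), $\mathbb EV_x=0$. The reward at $x$ equals $b_{x,*}$.

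The functional $\mathbb E$ has period $M^j$. Averaging it over translations gives a feasible point at level $r$ on every patch, with energy density $-(m/M^d)^j$. Since $s^j\le2Asr$, Eqs. (B7) and (B12) give

$$
\varepsilon^*-\varepsilon_{\mathcal P,r}\ \ge\ (m/M^d)^j=s^{-j\beta}\ \ge\ (2As)^{-\beta}\,r^{-1/(d-1)-\eta}.
$$

This proves the theorem with $c=(2As)^{-\beta}$. ∎
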